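\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Pnai}{\ensuremath{(\mathrm{P}_{\mathrm{nai}})}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}

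\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\thisname}{}
\newtheorem*{generic*}{\thisname}
\newenvironment{named}[1]{\renewcommand{\thisname}{#1}\begin{generic*}}{\end{generic*}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Simultaneous ping-pong in reductive groups of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be Zariski-dense in a reductive group of characteristic zero. We prove that finitely many finite subgroups of $\Gamma$ have a simultaneous ping-pong partner in $\Gamma$ exactly when each of them embeds, modulo the center, in a simple quotient. The partners are then Zariski- and profinitely dense. For such subgroups this removes the proximality and transversality hypotheses of a theorem of Janssens, Temmerman and Thilmany, who had verified them for inner forms of $\GL_n$.

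We then treat elements of infinite order. A Zariski-dense subgroup of an adjoint simple real Lie group has property \Pnai{}, as asked by Bekka, Cowling and de la Harpe, except possibly when three conditions hold at once: the type is $\mathrm A_n$, $\mathrm D_{2n+1}$ or $\mathrm E_6$, the limit set is the whole Furstenberg boundary, and all eigenvalues are algebraic. We also prove that the partners of a bicyclic unit of a group ring are dense in the group generated by the bicyclic units.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Tits' alternative \cite{Tits} provides free subgroups in Zariski-dense subgroups of semisimple groups, but it does not allow one to prescribe a generator. A group $\Gamma$ has \emph{property} \Pnai{} if for each finite subset $I\subset\Gamma$ some $\gamma\in\Gamma$ of infinite order satisfies $\langle h,\gamma\rangle=\langle h\rangle\ast\langle\gamma\rangle$ for all $h\in I$. Bekka, Cowling and de la Harpe introduced this property as a criterion for $\mathrm C^*$-simplicity. They proved it for discrete Zariski-dense subgroups in real rank one, and raised the following problem.

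\begin{question}[{\cite[Remark 3]{BCH}, \cite[Question 17]{dlH}}]\label{que}
Does every Zariski-dense subgroup of a connected semisimple real Lie group, with trivial center and no compact factors, have property \Pnai{}?
\end{question}

Soifer and Vishkautsan \cite{SV} treated subsets of $\PSL_n(\Z)$ whose elements have biproximal or torsion semisimple part. Poznansky \cite[Theorem 6.5]{Poz} stated a positive answer outside types $\mathrm A_n$, $\mathrm D_{2n+1}$ and $\mathrm E_6$. Janssens, Temmerman and Thilmany showed that his argument needs the relevant conjugacy classes to meet the big Bruhat cell, which can fail \cite[Remark 3.15]{JTT}. They also observed that a finite subgroup can only have a partner if it embeds in a simple factor.

The main theorem of \cite{JTT} (Theorem 3.2 there) gives a dense set of partners for finite subgroups, provided that there are representations satisfying a proximality and a transversality condition. These conditions are verified for inner forms of $\SL_n$ and $\GL_n$ \cite[Theorems 3.23 and 3.26]{JTT}. That paper is the closest to ours, and we use its formulation of the problem.

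Property \Pnai{} is also known for acylindrically hyperbolic groups without non-trivial finite normal subgroups \cite{AD}. Recent work on selfless $\mathrm C^*$-algebras \cite{Vig,LLV} uses dynamics on flag spaces to establish other ping-pong properties.

\subsection{Outline}
Section \ref{sec:criterion} gives a ping-pong criterion that also applies to infinite subgroups. Section \ref{sec:flags} describes the generic position of a flag relative to its image under a group element, or under a limit of group elements. The two flags need not be opposite, but the criterion only needs transversality at one simple root.

The problem is then to find such a root at which $\Gamma$ is proximal. In Section \ref{sec:finite} we find it by maximizing the highest short root on the limit cone of $\Gamma$. Section \ref{sec:infinite} deals with elements of infinite order. Section \ref{sec:applications} contains the applications and describes the case that we leave open.

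\subsection{Finite subgroups}
Throughout, $F$ is a field of characteristic $0$ and $\bG$ is a connected, non-commutative, reductive $F$-group with center $\bZ$. A bar denotes images in $\Ad\bG=\bG/\bZ$, and $\Gamma\leq\bG(F)$ is a subgroup such that $\bar\Gamma$ is Zariski-dense. We call a subset \emph{dense in $\Gamma$} if it is dense for the join of the Zariski and profinite topologies. The \emph{simple quotients} of $\bG$ are the $F$-simple factors of $\Ad\bG$.

For $A\leq\bG(F)$ put $C_A=A\cap\bZ(F)$. The group $A$ \emph{almost embeds} in a simple quotient $\bQ$ if the kernel of $A\to\bQ(F)$ is $C_A$. An element $\gamma$ is a \emph{partner for $A$} if $\bar\gamma$ has infinite order and the canonical map
\[
\langle\gamma,C_A\rangle\ast_{C_A}A\to\langle\gamma,A\rangle
\]
is an isomorphism. It is a \emph{partner for the pair $(A,B)$} if it is a partner for $A$ and for $B$, and if moreover $AC\ast_C B^\gamma C\to\langle A,B^\gamma\rangle$ is an isomorphism, where $C=C_AC_B$.

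\begin{named}{Excerpt of Theorem \ref{thm:finite}}
Let $A_1,\dots,A_r$ be finite subgroups of $\Gamma$, each of which almost embeds in a simple quotient of $\bG$. Then their simultaneous partners are dense in $\Gamma$.
\end{named}

The embedding condition is necessary \cite[Remark 3.24]{JTT}. Nothing else is assumed on $\bG$ or $\Gamma$; for instance, $\Gamma$ may lie in a compact Lie group. For non-compact real groups of any type, the full theorem also allows subgroups that are not contained in $\Gamma$.

\subsection{Elements of infinite order}
Theorem \ref{thm:infinite} adds infinite cyclic subgroups to the collection. In particular it proves the statement claimed by Poznansky, in characteristic $0$ and with the embedding condition added. It also reaches the three types he excluded.

\begin{named}{Excerpt of Corollary \ref{cor:BCH}}
Let $G$ be a connected non-compact simple real Lie group with trivial center. A Zariski-dense subgroup $\Gamma\leq G$ has property \Pnai{} as soon as one of the following holds.
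\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item The absolute type of $G$ is not $\mathrm A_n$ $(n\geq2)$, $\mathrm D_{2n+1}$ or $\mathrm E_6$.
\item Some element of $\Ad\Gamma$ has a transcendental eigenvalue.
\item $\Gamma$ does not act minimally on the Furstenberg boundary of $G$.
\item $\Gamma$ is discrete, and $\Lie G$ is not one of
\begin{equation}\label{eq:list}
\begin{gathered}
\fsl_n(\R)\ (n\geq3),\quad \fsl_n(\C)\ (n\geq4),\quad \fsl_n(\HH)\ (n\geq5),\\
\mathfrak{so}(n,n),\ \mathfrak{so}_{2n}(\C)\ (n\geq5\text{ odd}),\quad \mathfrak e_{6(6)},\quad \mathfrak e_6(\C).
\end{gathered}
\end{equation}
\item $G=\PSL_4(\R)$ and $\Gamma\leq\PSL_4(\Z)$.
\end{enumerate}
\end{named}

This is not a complete answer to Question \ref{que}. For example, we do not decide it for $\SL_3(\Z)$; see Remark \ref{rem:open}.

\subsection{Bicyclic units}
A folklore conjecture, recorded as \cite[Conjecture 6.8]{JTT}, predicts that a bicyclic unit of a group ring has a large set of partners in the group generated by all bicyclic units. In \cite{JTT}, ``large'' is interpreted as ``dense'', and a variant is proved for certain torsion units, the shifted bicyclic units. Corollary \ref{cor:bic} proves the conjecture itself, with the same interpretation.

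\section{A criterion for simultaneous ping-pong}\label{sec:criterion}

\subsection{Tame subsets}
A \emph{valued field} is $\R$, $\C$, or a field of characteristic $0$ that is complete for a non-trivial discrete absolute value. The norm of a vector or matrix is the largest absolute value of its entries in a fixed basis. An operator is \emph{proximal} if it has exactly one eigenvalue of maximal absolute value, counted with multiplicity. It is \emph{biproximal} if its inverse is proximal too. A property holds for \emph{generic} $x\in\Gamma$ if it holds whenever $\bar x$ lies in a suitable non-empty Zariski-open set.

Let $\rho:\Ad\bG\to\GL(V)$ be a non-trivial absolutely irreducible representation over a valued field $k\supset F$. We often omit $\rho$ from the actions on $V$ and $V^*$. A pair $(v,f)$ of non-zero vectors of $V$ and $V^*$, with coefficients in $\bar k$, is \emph{extremal} if some Borel subgroup fixes both of their lines. The extremal pairs form one closed orbit in $\PP(V)\times\PP(V^*)$.

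We call $m\in\End V$ \emph{null} if $f(mv)=0$ for every extremal pair. The null operators form a linear subspace that is stable under conjugation by $\bG$.

If $g\in\Gamma$ is biproximal, its dominant eigenvectors in $V$ and $V^*$ form its \emph{attracting pair}. This pair is extremal, because it is the projective limit of $g^n(v,f)$ for an extremal pair $(v,f)$ in general position.

\begin{definition}
A subset $H\subset(\Ad\bG)(F)$ is \emph{tame} if there are $k$ and $\rho$ as above with the following properties.
\begin{enumerate}[leftmargin=3.1cm,itemsep=.5ex]
\item[(Proximality)] $\rho(\Gamma)$ contains a proximal element.
\item[(Transversality)] No $\rho(h)$ with $h\in H\setminus\{1\}$ is null.
\item[(Uniformity)] For every attracting pair $(v,f)$ and generic $x\in\Gamma$, there is $c>0$ such that $|(xf)(hxv)|\geq c\|\rho(h)\|$ for all but finitely many $h\in H$.
\end{enumerate}
\end{definition}

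The last condition is empty when $H$ is finite.

\begin{theorem}\label{thm:criterion}
Let $H_1,\dots,H_r$ be tame. Let $S$ be the set of regular semisimple $\gamma\in\Gamma$ that are partners for every pair $(A,B)$ of subgroups with $\bar A\cup\bar B$ contained in some $H_i$. Then $S$ is dense in $\Gamma$.
\end{theorem}

The proof follows the scheme of \cite{Tits,Poz,JTT}. Steps 1 and 2 are arranged so as to handle infinitely many $h$ at once.

\subsection{Proof of Theorem \ref{thm:criterion}}
We repeatedly use an observation of Tits:
\begin{equation}\label{eq:return}
\text{if $\Omega$ is Zariski-open and $y\in\Omega$, then $g^ny\in\Omega$ for infinitely many $n\geq1$.}
\end{equation}
Indeed, the Zariski closure of $\{g^ny\mid n\geq N\}$ is stable under $g$, hence under $g^{-1}$ by Noetherianity.

Every non-empty open subset of $\Gamma$ contains a non-empty set
\[
O=\Omega\cap\Gamma'\gamma_0,
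\]
where $\Gamma'$ is a Zariski-connected normal subgroup of finite index, and $\Omega$ is a Zariski-open set of regular semisimple elements. We fix such a set $O$.

Since $k$ need not be locally compact, we also fix a non-principal ultrafilter on the positive integers. Let $\hat k$ be the field of bounded sequences in $k$, modulo those tending to $0$ along the ultrafilter. For a sequence $(g_n)$ in $\Gamma$, rescale each $\rho(g_n)$ to have norm $1$, and let $\rho[g_n]\neq0$ be the resulting operator over $\hat k$.

The next lemma is a variant of \cite[Proposition 3.11]{JTT}; compare also \cite{MS,AMS}.

\begin{lemma}\label{lem:prox}
\textup{(i)} If some $\rho[g_n]$ has rank one, then $\rho(\Gamma)$ contains a proximal element.

\textup{(ii)} If $\rho_1,\dots,\rho_r$ satisfy \textup{(Proximality)}, then some element of $O$ is biproximal under every $\rho_i$.
\end{lemma}

\begin{proof}
(i) By Burnside's theorem, $\rho[g_n]\rho(y)$ has non-zero trace for generic $y$. Consider the characteristic polynomial of the rescaled $\rho(g_ny)$. Along the ultrafilter its trace coefficient stays away from $0$, and all later coefficients tend to $0$. So $\rho(g_ny)$ is proximal for a set of $n$ belonging to the ultrafilter.

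(ii) Add the duals of the $\rho_i$ to the list; it now suffices to obtain proximality. For each $i$, the powers of a proximal element give a sequence in $\Gamma'$ whose $\rho_i$-limit has rank one. Given two sequences and a generic $y\in\Gamma'$, all the products $\rho_i[g_n]\rho_i(y)\rho_i[g_n']$ are non-zero. They are then proportional to $\rho_i[g_nyg_n']$. Combining the sequences in this way, we obtain one whose limits all have rank one. The argument of (i) gives $g\in\Gamma'$ that is proximal under every $\rho_i$.

Each $\rho_i(g^n)$ converges projectively to an operator of rank one. Hence for generic $y\in O$ the element $g^ny$ is proximal under every $\rho_i$ for all large $n$. By \eqref{eq:return}, it lies in $O$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\rho_i$ witness the tameness of $H_i$. We must show that $S$ meets $O$.

\smallskip\noindent\underline{Step 1:} Transversality outside a finite set.

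Choose $\gamma_1\in O$ as in Lemma \ref{lem:prox}. The elements $x\in\Gamma'$ with $x\gamma_1x^{-1}\in\Omega$ form a non-empty Zariski-open subset of $\Gamma'$. So we can choose such an $x$ satisfying (Uniformity) for the attracting pair of $\gamma_1$ in every $\rho_i$.

Put $\gamma_2=x\gamma_1x^{-1}\in O$, and let $(v_i^\pm,f_i^\pm)$ be the attracting pair of $\rho_i(\gamma_2^{\pm1})$. There are $c>0$, finite sets $E_i\subset H_i$ and neighborhoods $N_i$ of $(v_i^+,f_i^+)$ such that
\[
|f(hv)|\geq c\|\rho_i(h)\|\qquad\text{for }(v,f)\in N_i\text{ and }h\in H_i\setminus E_i.
\]

\smallskip\noindent\underline{Step 2:} Transversality for all elements and all signs.

Consider the following Zariski-open conditions on $y$:
\begin{equation}\label{eq:open}
y\gamma_2y^{-1}\in\Omega,\qquad (yf_i^\epsilon)(hyv_i^\eta)\neq0\quad\text{for all }i,\ h\in E_i\setminus\{1\},\ \epsilon,\eta\in\{\pm\}.
\end{equation}
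Each of them can be met. For $\epsilon=\eta$ this is (Transversality). For $\epsilon\neq\eta$ we have $f_i^\epsilon(v_i^\eta)\neq0$, and over an algebraic closure $h$ is conjugate into a Borel subgroup fixing the line of $v_i^\eta$.

Choose $y\in\Gamma'$ satisfying \eqref{eq:open}, such that no $yv_i^\pm$ or $yf_i^\pm$ lies in the repelling hyperplane of $\gamma_2$. Then both pairs $\gamma_2^ny(v_i^\pm,f_i^\pm)$ converge projectively to $(v_i^+,f_i^+)$. By \eqref{eq:return}, there is $z=\gamma_2^ny$ that satisfies \eqref{eq:open} and moves both pairs into $N_i$, up to scalars, for every $i$.

Put $\gamma_3=z\gamma_2z^{-1}\in O$, and let $(v_i^\pm,f_i^\pm)$ now denote the attracting pairs of $\gamma_3^{\pm1}$. For some $c'>0$ we have
\begin{equation}\label{eq:uniform}
|f_i^\epsilon(hv_i^\eta)|\geq c'\|\rho_i(h)\|\qquad\text{for all }i,\ h\in H_i\setminus\{1\},\ \epsilon,\eta\in\{\pm\}.
\end{equation}

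\smallskip\noindent\underline{Step 3:} Ping-pong.

Inequality \eqref{eq:uniform} persists, with constant $c'/2$, on small balls around $v_i^+$ and $v_i^-$. Let $D_i\subset\PP(V_i)$ be the image of these two balls, and let $D_i'\subsetneq D_i$ be a smaller neighborhood of $\{[v_i^+],[v_i^-]\}$. The operators $\rho_i(\gamma_3^{\pm n})$ converge projectively to $v_i^\pm\otimes f_i^\mp$. Hence there is $N$ such that
\[
\gamma_3^nhD_i\subset D_i'\qquad\text{for all }i,\ |n|\geq N,\ h\in H_i\setminus\{1\}.
\]
By \eqref{eq:return}, we can choose $n\geq N$ with $n\equiv1\bmod|\Gamma:\Gamma'|$ and $\gamma=\gamma_3^n\in O$. A non-empty word $\bar\gamma^{n_1}h_1\cdots\bar\gamma^{n_s}h_s$, with $n_j\neq0$ and $h_j\in H_i\setminus\{1\}$, maps $D_i$ into $D_i'$. It is therefore non-trivial.

So if $\bar A\cup\bar B\subset H_i$, the groups $\langle\bar\gamma,\bar A\rangle$, $\langle\bar\gamma,\bar B\rangle$ and $\langle\bar A,\bar B^{\bar\gamma}\rangle$ are free products. The three amalgams in the definition of a partner are central extensions of these free products by $C_A$, $C_B$ and $C$. These kernels inject into $\bG(F)$, so the amalgams do as well. Thus $\gamma\in S$.
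\end{proof}

\begin{remark}\label{rem:fg}
To prove the density statements below, we may assume that $\Gamma$ and $F$ are finitely generated. Indeed, by \cite[Theorem 3]{Tits}, $\Gamma$ has a finitely generated subgroup with Zariski-dense image. Enlarge it to contain a point of the given open set and any finitely many prescribed elements of $\Gamma$. Then pass to a finitely generated field of definition for all the data. If $F$ was $\R$, we keep the inclusion of this field in $\R$.

We also recall that a simple quotient $\bQ$ is a restriction of scalars of an absolutely simple group. So if $k$ splits $\bQ$, then $\bQ(F)$ embeds in each simple factor of $\bQ_k$.
\end{remark}

\section{The position of a flag relative to its image}\label{sec:flags}

\subsection{Notation}
Let $\bQ$ be an isotropic, adjoint, $k$-simple group over a valued field $k$, and put $Q=\bQ(k)$. We only need the cases where $\bQ$ is split or $k=\R$. Our reference for the structure theory is \cite{BT}.

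Fix a maximal split torus $\bS$ in a minimal parabolic $k$-subgroup $\bP$. Let $\Pi$ be the set of simple roots, $w_0$ the longest element of the Weyl group, and $\iota=-w_0$ the opposition involution. For $J\subset\Pi$, let $w_J$ be the longest element of the Weyl group of $J$. Put $\fa=X_*(\bS)\otimes\R$, with an invariant Euclidean norm. For dominant $X\in\fa$ put $\supp X=\{\alpha\in\Pi\mid\alpha(X)>0\}$.

Let $\cF=Q/\bP(k)$ be the space of flags, with base point $x_0$, and put $x_\infty=w_0x_0$. We write $\delta(y,x)=w$ if $(y,x)\in Q\cdot(x_0,wx_0)$. The \emph{$\alpha$-panel} of $x$ is the set of $x'$ with $\delta(x,x')\in\{1,s_\alpha\}$.

For $\alpha\in\Pi$, let $\mathfrak u_\alpha$ be the nilradical of the corresponding maximal parabolic subalgebra. The top exterior power of $\mathfrak u_\alpha$ generates an absolutely irreducible representation $(\rho_\alpha,V_\alpha)$ inside $\bigwedge\Lie\bQ$. Its highest $\bS$-weight $\chi_\alpha$ has multiplicity one and is a multiple of the fundamental weight. Moreover $V_{\iota\alpha}\cong V_\alpha^*$.

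The stabilizer of $x\in\cF$ fixes a line $kv_x^\alpha\subset V_\alpha$ and a line $kf_x^\alpha\subset V_\alpha^*$. These pairs are Zariski-dense among the extremal pairs, and
\begin{equation}\label{eq:transverse}
f_y^\alpha(v_x^\alpha)\neq0\iff\delta(y,x)\chi_\alpha=w_0\chi_\alpha.
\end{equation}
In this case we call $x$ \emph{$\alpha$-transverse to $y$}. Two flags share an $\alpha$-panel exactly when their lines in $V_\beta$ agree for all $\beta\neq\alpha$. An operator on $V_\alpha$ is null exactly when its transpose on $V_{\iota\alpha}$ is null.

For $\Theta\subset\Pi$, let $L=L_\Theta$ be the standard Levi subgroup with simple roots $\Pi\setminus\Theta$. Let $U$ and $U^-$ be the unipotent radicals of the standard and opposite parabolic subgroups with Levi factor $L$. Let $W_\alpha\subset V_\alpha$ be the $L$-module generated by the highest weight line. Let $P_\alpha$ be the projection onto $W_\alpha$ along the other weight spaces; it has rank one if $\alpha\in\Theta$.

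On the Zariski-open set $U^-Lx_0$ define $p_\Theta(ulx_0)=lx_0$. Then $v^\alpha_{p_\Theta(x)}$ is proportional to $P_\alpha v_x^\alpha$. For $\Theta=\emptyset$, both $p_\Theta$ and $P_\alpha$ are the identity.

\subsection{Null operators}
For $\Theta=\emptyset$, the next lemma is a known description of the Bruhat cell that meets a conjugacy class densely \cite{EG,CLT}; see also \cite{PVM}. We need it for the degenerate maps $p_\Theta\circ g$ as well. We adapt the panel argument used for automorphisms of buildings, as in \cite{AB}.

\begin{lemma}\label{lem:position}
Let $g\in Q$ and $\varphi=p_\Theta\circ g$. Put
\[
J=J(\varphi)=\{\alpha\in\Pi\mid P_\alpha\rho_\alpha(g)\text{ is null}\}.
\]
Then $J\cap\Theta=\emptyset$, and every connected component of $J$ is stable under $\iota$. On a non-empty Zariski-open set of flags, $\delta(x,\varphi(x))$ equals $w=w_0w_J$. This element is an involution that fixes the roots in $J$ and sends the other simple roots to negative roots.
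\end{lemma}

\begin{proof}
The relative position $\delta(x,\varphi(x))$ takes a constant value $w$ on a non-empty Zariski-open set. Put $J'=\{\alpha\in\Pi\mid w^{-1}\alpha>0\}$. Let $\alpha\in J'$ and $s=s_\alpha$. Choose distinct flags $x,x'$ of this open set in one $\alpha$-panel. Since $sw$ is longer than $w$, we have $\delta(x',\varphi(x))=sw$.

As $\delta(x',\varphi(x'))=w$, the flags $\varphi(x)$ and $\varphi(x')$ are distinct. Their lines in $V_\beta$ agree for $\beta\neq\alpha$, so they share an $\alpha$-panel. Their lines in $V_\alpha$ must differ, so $\alpha\notin\Theta$. Furthermore $w\in\{sw,sws\}$. Hence $w=sws$, and so $w\alpha=\alpha$.

Thus $w^{-1}$ fixes $J'$ pointwise. It sends every other simple root to a negative root outside the span of $J'$. Consequently $w^{-1}w_{J'}$ sends all simple roots to negative roots, and so it equals $w_0$. In particular $w_0$ and $w_{J'}$ agree on $J'$, so $\iota$ preserves each component of $J'$. It follows that $w_0$ commutes with $w_{J'}$, and $w=w_0w_{J'}=w^{-1}$.

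Finally, by \eqref{eq:transverse}, $\alpha\in J$ if and only if $w_{J'}\chi_\alpha\neq\chi_\alpha$. So $J=J'$.
\end{proof}

For $h\in Q$, write $J(h)$ and $w_h$ for the data attached to $\Theta=\emptyset$ and $g=h$. The next computation is close to those of Tomanov \cite{Tom} and Gordeev \cite{Gor} on identities with constants.

\begin{lemma}\label{lem:short}
Let $\bQ$ be split, and let $\theta$ be its highest short root (the highest root if there is only one root length). If $h\in Q$ is not unipotent, then $w_h\theta=-\theta$.
\end{lemma}

\begin{proof}
We work over $\bar k$. The irreducible module of highest weight $\theta$ carries a non-degenerate invariant bilinear form $b$. Its extremal pairs are $(v,b(v,\cdot))$, with $v$ in the orbit of the highest weight line. As in \eqref{eq:transverse}, it suffices to show that $h$ is not null on this module.

The closure of the conjugacy class of $h$ contains its semisimple part. So we may assume that $h\in\bS$ and $h\neq1$. The short roots generate the root lattice and $\bQ$ is adjoint, so $\beta(h)\neq1$ for some short root $\beta$.

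A vector $v_\beta$ of weight $\beta$ lies in the highest weight orbit. Under the $\SL_2$ attached to $\beta$ it generates an irreducible module of dimension $3$, on which $b$ is non-zero and hence symmetric. Applying a non-trivial element of the root group of $-\beta$ gives $v=v_\beta+v_0+v_{-\beta}$, with $c=b(v_\beta,v_{-\beta})\neq0$. Since $b(v,v)=b(v_\beta,v_\beta)=0$, we have $b(v_0,v_0)=-2c$. Therefore
\[
b(v,hv)=c\,\bigl(\beta(h)-2+\beta(h)^{-1}\bigr)\neq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:twist}
Suppose that $g\in L$ does not have the eigenvalue $1$ on $\Lie U$. If $\rho_\alpha(g)$ is null, then so is $\rho_\alpha(zg)$ for every $z\in\bS(k)$ centralizing $L$.
\end{lemma}

\begin{proof}
By induction along the central series of $U$, every element of $gU$ is conjugate to $g$ under $U$. So every such element is null.

The flags $x=uy$, with $u\in U$ and $y\in Lx_\infty$, are Zariski-dense. Write $u^{-1}zgu=zgu'$ with $u'\in U$. Since $z$ fixes $y$, the value $f_x^\alpha(zgv_x^\alpha)$ is a multiple of $f_y^\alpha(gu'v_y^\alpha)$, which is zero.
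\end{proof}

\section{Simultaneous partners for finite subgroups}\label{sec:finite}

\begin{theorem}\label{thm:finite}
Let $(A_i,B_i)_{i\in I}$ be finitely many pairs of finite subgroups of $\bG(F)$. Suppose that, for each $i$, the groups $A_i$ and $B_i$ almost embed in a common simple quotient $\bQ_i$, and that either
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $A_i$ and $B_i$ are contained in $\Gamma$, or
\item $F=\R$ and $\bQ_i(\R)$ is not compact.
\end{enumerate}
Then the regular semisimple elements that are partners for all the pairs $(A_i,B_i)$ are dense in $\Gamma$.
\end{theorem}

Case (b) contains \cite[Theorem 3.23]{JTT}, and case (a) contains \cite[Theorem 3.26]{JTT}. The key is the next proposition, which gives one representation for all non-unipotent elements at once. Its proof uses Benoist's limit cone \cite{Ben}. Over a non-archimedean field this cone may lie in a wall, so the root $\alpha$ cannot be chosen independently of the subgroup.

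\begin{proposition}\label{prop:cone}
Let $\bQ$ be split, adjoint and simple over a valued field $k$. Let $\Delta\leq Q$ be Zariski-dense and unbounded. Then there is $\alpha\in\Pi$ such that $\rho_\alpha(\Delta)$ contains a proximal element, and such that $\rho_\alpha(h)$ is not null for any non-unipotent $h\in\Delta$.
\end{proposition}

\begin{proof}
By the Cartan decomposition, each $g\in Q$ can be written as $g=\kappa a\kappa'$. Here $\kappa,\kappa'$ lie in a fixed bounded subgroup, $a\in\bS(k)$, and $\mu(g)=\log|a|\in\fa$ is dominant. Since $\chi_\alpha(\mu(g))=\log\|\rho_\alpha(g)\|+O(1)$, multiplying $g$ by bounded elements changes $\mu(g)$ by a bounded amount.

Let $\cC$ be the set of limits of sequences $t_n\mu(g_n)$, with $g_n\in\Delta$ and $t_n\to0^+$. It is a closed cone of dominant vectors. It is non-zero because $\Delta$ is unbounded.

\smallskip\noindent\underline{Step 1:} If $h\in\Delta$ and $X\in\cC$, then $X-w_hX\in\cC$.

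Write $w=w_h$, and let $\dot w\in Q$ represent $w$. By Lemma \ref{lem:position}, $Y-wY$ is dominant whenever $Y$ is. The same lemma gives a non-zero $D\in k[\bQ]$ and morphisms $b,b':\{D\neq0\}\to\bP$ such that
\[
g^{-1}hg=b(g)\,\dot w\,b'(g).
\]

Let $X=\lim t_n\mu(g_n)$, with $g_n=\kappa_na_n\kappa_n'$. The sequence $(\kappa_n)$ defines $\hat\kappa\in\bQ(\hat k)$. By Zariski density, $D(y\hat\kappa)\neq0$ for some $y\in\Delta$. After passing to a subsequence, $|D(y\kappa_n)|$ stays away from $0$. So $b_n=b(y\kappa_n)$ and $b_n'=b'(y\kappa_n)$ are bounded. Since $\log|a_n|$ is dominant, $a_n^{-1}b_na_n$ and $a_n^{-1}b_n'a_n$ are bounded too. Hence
\[
\mu(g_n^{-1}y^{-1}hyg_n)=\mu(a_n^{-1}\dot wa_n)+O(1)=\mu(g_n)-w\mu(g_n)+O(1).
\]
The elements on the left lie in $\Delta$. Multiplying by $t_n$ proves the claim.

\smallskip\noindent\underline{Step 2:} Choice of the root.

Let $X$ maximize the highest short root $\theta$ among the unit vectors of $\cC$. Every simple root occurs in $\theta$, so $\theta(X)>0$.

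Let $h\in\Delta$ be non-unipotent. The vector $X'=\frac12(X-w_hX)$ is the orthogonal projection of $X$ onto the $(-1)$-eigenspace of $w_h$. It lies in $\cC$ by Step 1, and $\theta(X')=\theta(X)$ by Lemma \ref{lem:short}. Maximality forces $\|X'\|\geq1$, and so $X'=X$. Thus $w_hX=-X$. Since $w_h$ fixes the roots in $J(h)$, these roots vanish on $X$.

Now take any $\alpha\in\supp X$. It lies in none of the sets $J(h)$ just considered. If $X=\lim t_n\mu(g_n)$, then $\alpha(\mu(g_n))\to\infty$, so $\rho_\alpha[g_n]$ has rank one. Lemma \ref{lem:prox}(i) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Make the reduction of Remark \ref{rem:fg}. By Theorem \ref{thm:criterion}, it suffices to show that each finite set $\bar A_i\cup\bar B_i$ is tame. Its non-trivial elements have non-trivial semisimple image in every absolutely simple factor of $\bQ_i$.

(a) Some element of $\Gamma$ has an eigenvalue $\lambda$ of infinite order on $\Lie\bQ_i$. Otherwise, since only finitely many roots of unity have bounded degree over $F$, the adjoint trace would take finitely many values on $\Gamma$. It would then be constant on $\bQ_i$, which is false.

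By \cite[Lemma 4.1]{Tits}, the finitely generated field $F(\lambda)$ embeds in a local field $k$ with $|\lambda|\neq1$. Enlarge $k$ so that it splits $\bQ_i$. The image $\Delta$ of $\Gamma$ in some simple factor of $(\bQ_i)_k$ is unbounded. Proposition \ref{prop:cone} gives the required representation.

(b) Take $k=\C$, and let $\Delta$ be the image of $\bQ_i(\R)$ in a simple factor of $(\bQ_i)_\C$. Proposition \ref{prop:cone} gives $\rho_\alpha$ satisfying (Transversality), and an element of $\bQ_i(\R)$ that is proximal under $\rho_\alpha$.

The hyperbolic part of this element is conjugate into the closed positive chamber of a maximal $\R$-split torus. So the highest weight space of that torus in $V_\alpha$ is a line. Hence every $\R$-regular element of $\bQ_i(\R)$ is proximal under $\rho_\alpha$. The image of $\Gamma$ contains such an element, as does every Zariski-dense subgroup \cite{BL}.
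\end{proof}

\begin{remark}
The theorem fails in positive characteristic, because of an identity of the kind found in \cite{Tom}. Let $p$ be odd, and let $s\in\Sp_4(\mathbb F_p)$ act by $1$ and $-1$ on two orthogonal hyperbolic planes. Over any extension field, $sv$ is orthogonal to $v$ for all $v$. So each transvection $\tau$ commutes with $s\tau s$. Therefore $\Sp_4(\mathbb F_p)$ has no partner in $\Sp_4$.
\end{remark}

\section{Simultaneous partners for elements of infinite order}\label{sec:infinite}

Call an element of a real simple group \emph{balanced} if its Jordan projection $X$ satisfies $\supp X\cap\iota(\supp X)\neq\emptyset$.

\begin{theorem}\label{thm:infinite}
Let $h_1,\dots,h_r\in\Gamma$. Suppose that each $h_j$ has an image $h$ of infinite order in some simple quotient $\bQ$, depending on $j$, for which one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
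\item the absolute type of $\bQ$ is not $\mathrm A_n$ $(n\geq2)$, $\mathrm D_{2n+1}$ or $\mathrm E_6$;
\item a positive power of $h$ is unipotent;
\item some element of $\Gamma$ has an eigenvalue on $\Lie\bQ$ that is transcendental over $\Q$;
\end{enumerate}
or else $F=\R$, the group $\langle h\rangle$ is unbounded in $\bQ(\R)$, and one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em,start=4]
\item $h$ is balanced, or a positive power of $h$ has only real eigenvalues on $\Lie\bQ$;
\item $\Lie\bQ(\R)$ is not in the list \eqref{eq:list};
\item $\Gamma$ does not act minimally on the space of flags of $\bQ(\R)$.
\end{enumerate}
Then the regular semisimple partners for all the groups $\langle h_j\rangle$ are dense in $\Gamma$. They can be required to be partners, in addition, for any collection of pairs as in Theorem \ref{thm:finite}.
\end{theorem}

In the next three subsections we use the notation of Section \ref{sec:flags}, with $\Gamma$ Zariski-dense in $\bQ$ and $h\in\Gamma$.

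\subsection{Non-archimedean places}
The use of a transcendental parameter to produce free products goes back at least to Shalen \cite{Sha}. Here we combine it with the following form of the Skolem--Mahler--Lech theorem \cite{Lech}. In characteristic $0$, let $q_j$ be polynomials and let $\zeta_j$ be scalars generating a torsion-free multiplicative group. Then $n\mapsto\sum_jq_j(n)\zeta_j^n$ either vanishes identically or has finitely many zeros.

\begin{lemma}\label{lem:SML}
Let $k=k_0((t))$ with $\operatorname{char}k_0=0$. Let $m\in\GL_d(k)$ have all its eigenvalues in $k$ and of absolute value $1$. There is $M\geq1$ such that every linear form $\lambda$ with $\lambda(m^r)\neq0$ for $1\leq r\leq M$ satisfies $\liminf_{n\to+\infty}|\lambda(m^n)|>0$.
\end{lemma}

\begin{proof}
Write the eigenvalues as $\zeta_j\exp(\eta_j)$, with $\zeta_j\in k_0^\times$ and $\eta_j\in tk_0[[t]]$. Choose $M$ so that the $\zeta_j^M$ generate a torsion-free group. For fixed $r\in\{1,\dots,M\}$ there are polynomials $p_j$ over $k$ with
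\[
\lambda(m^{r+Mn})=\sum_jp_j(n)\zeta_j^{Mn}\exp(Mn\eta_j)=\sum_ic_i(n)t^i.
\]
Each coefficient has the form $c_i(n)=\sum_jq_{ij}(n)\zeta_j^{Mn}$, with $q_{ij}$ polynomials over $k_0$. Some $c_i(0)$ is non-zero, and this $c_i$ has only finitely many zeros. For all other $n$ we have $|\lambda(m^{r+Mn})|\geq|t|^i$.
\end{proof}

\begin{proposition}\label{prop:nonarch}
Let $k$ be non-archimedean and $\bQ$ split. Suppose that the semisimple part $h_s$ of $h$ lies in $\bS(k)$, with $X=\log|h_s|$ dominant, and put $\Theta=\supp X$. Then $\langle h\rangle$ is tame in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $\Theta\cap\iota\Theta\neq\emptyset$;
\item $k=k_0((t))$ with $\operatorname{char}k_0=0$, $\Gamma$ is unbounded, and $h_s$ has infinite order.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), take $\alpha\in\Theta\cap\iota\Theta$. In case (b), take $\alpha\in\Theta$ if $X\neq0$, and take $\alpha$ from Proposition \ref{prop:cone} if $X=0$. In all cases (Proximality) holds.

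Let $\pi^\pm$ be the spectral projection of $\rho_\alpha(h^{\pm1})$ for its eigenvalues of maximal absolute value. We claim that none of $\rho_\alpha(h^n)$ and $\rho_\alpha(h^n)\pi^\pm$ is null when $n\neq0$. If $X=0$, then $\pi^\pm=1$, and this is Proposition \ref{prop:cone}.

Suppose $X\neq0$. Then $h\in L$ and $\pi^+=P_\alpha$. The transpose of $\rho_\alpha(h^n)\pi^-$ is $P_{\iota\alpha}\rho_{\iota\alpha}(h^{-n})$. By Lemma \ref{lem:position}, the sets $J(p_\Theta\circ h^{\pm n})$ contain neither $\alpha$ nor $\iota\alpha$. So $\rho_\alpha(h^n)\pi^\pm$ is not null. Now $P_\alpha$ is a linear combination of operators $\rho_\alpha(z)$ with $z\in\bS(k)$ centralizing $L$. Hence Lemma \ref{lem:twist} shows that $\rho_\alpha(h^n)$ is not null either. This proves the claim, and with it (Transversality).

For (Uniformity), consider positive powers; negative powers are symmetric. Let $\nu$ be an eigenvalue of $\rho_\alpha(h)$ of maximal absolute value, and put $m=\nu^{-1}\rho_\alpha(h)$. Then $m^n$ is bounded and $m^n(1-\pi^+)\to0$. In case (a), $m^n\pi^+=\pi^+$, and $(xf)(\pi^+xv)\neq0$ for generic $x$. In case (b), apply Lemma \ref{lem:SML} to the restriction of $m$ to the image of $\pi^+$. Its hypotheses read $(xf)(m^r\pi^+xv)\neq0$ for $1\leq r\leq M$, and by the claim they hold for generic $x$.
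\end{proof}

\subsection{Archimedean places}
Let $k$ be $\R$ or $\C$, and suppose that $\langle h\rangle$ is unbounded. Write $h=e\exp(X)u$ with commuting elliptic, hyperbolic and unipotent parts. Let $E$ be the closure of $\langle e\rangle$, a compact abelian group.

By the Jacobson--Morozov theorem, $u$ is the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ under a morphism from $\SL_2$ to the centralizer of $e\exp X$. Let $X_1$, $\sigma$ and $\varepsilon_t$ be the images of $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)\in\fsl_2$, of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and of $\left(\begin{smallmatrix}1&0\\1/t&1\end{smallmatrix}\right)$. A computation in $\SL_2$ gives, for $t>0$,
\begin{equation}\label{eq:flow}
\exp(tX)u^t=\varepsilon_t\exp\bigl(tX+(\log t)X_1\bigr)\,\sigma\,\varepsilon_t.
\end{equation}

Choose $\bS$ and $\bP$ so that $X+\epsilon X_1$ is dominant for all small $\epsilon>0$, and let $\Theta$ be its support. Then $\Theta$ is non-empty and contains $\supp X$. Moreover $E\subset L$ and $u\in U$. Put $\varphi=p_\Theta\circ\sigma$.

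Let $\Sigma_\alpha^\pm$ be the set of accumulation points of $\rho_\alpha(h^n)$ in $\PP(\End V_\alpha)$ as $n\to\pm\infty$. By \eqref{eq:flow},
\begin{equation}\label{eq:sigma}
\Sigma_\alpha^+=\{[P_\alpha\rho_\alpha(s\sigma)]\mid s\in E\},\qquad \Sigma_\alpha^-\text{ is the transpose of }\Sigma_{\iota\alpha}^+.
\end{equation}

Call $\Sigma\subset\PP(\End V_\alpha)$ \emph{avoidable} if, for every attracting pair $(v,f)$ and generic $x\in\Gamma$, we have $(xf)(mxv)\neq0$ for all $[m]\in\Sigma$. A finite set without null elements is avoidable. Conversely, under (Proximality) an avoidable set has no null element, since attracting pairs exist by Lemma \ref{lem:prox}.

\begin{lemma}\label{lem:arch}
The group $\langle h\rangle$ is tame in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item for some $\alpha$, \textup{(Proximality)} holds in $V_\alpha$ and both sets $\Sigma_\alpha^\pm$ are avoidable;
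\item for some $\beta\in\iota\Theta$, the set $\Sigma_\beta^+$ is finite or avoidable.
\end{enumerate}
Case \textup{(b)} applies in particular if $\Theta\cap\iota\Theta\neq\emptyset$, or if $E$ is finite.
\end{lemma}

\begin{proof}
(a) (Uniformity) follows from the compactness of $\PP(\End V_\alpha)$. Suppose that $\rho_\alpha(h^n)$ is null for some $n>0$. Conjugating by $\exp(\R X_1)$ shows that $e^n\exp(nX)u^t$ is null for all $t>0$. By Lemma \ref{lem:twist}, applied to the Levi subgroup $L_{\supp X}$, so is $e^n\exp(tX)u^t$. Letting $t\to\infty$ gives a null element of $\Sigma_\alpha^+$, a contradiction. The same argument applies to $h^{-1}$.

(b) By \eqref{eq:sigma}, $\Sigma_\beta^-$ consists of one operator of rank one. So Lemma \ref{lem:prox}(i) gives (Proximality). By Lemma \ref{lem:position}, the sets $J(p_\Theta\circ s\sigma)$ contain neither $\iota\beta$ nor $\beta$. Hence $\Sigma_\beta^\pm$ have no null element, and (a) applies.
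\end{proof}

\subsection{Rotations and the limit set}
Now let $k=\R$. We use the following facts from \cite{BL} and \cite[\S3.6]{Ben}. There is a smallest non-empty closed $\Gamma$-invariant subset $\Lambda\subset\cF$, the \emph{limit set}. The attracting flags $\gamma^+$ of the $\R$-regular elements $\gamma\in\Gamma$ form a dense subset of $\Lambda$. We write $\gamma^-=(\gamma^{-1})^+$. Such elements are proximal in every $V_\alpha$, so (Proximality) always holds.

If $z\in\cF$ and $\Omega\subset\bQ$ is non-empty and Zariski-open, then
\begin{equation}\label{eq:dense}
\Lambda\subset\overline{(\Gamma\cap\Omega)z}.
\end{equation}
Indeed, given $\gamma$, choose $g\in\Gamma\cap\Omega$ with $gz$ opposite to $\gamma^-$. Then $\gamma^ngz\to\gamma^+$, and \eqref{eq:return} applies. A semi-algebraic subset of $\cF$ with empty interior is not Zariski-dense. By \eqref{eq:dense}, its complement therefore meets $\Lambda$ in a dense subset of $\Lambda$.

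Every attracting pair is $(v_y^\alpha,f_y^\alpha)$ for some $y\in\Lambda$. To see this, take an accumulation point of $g^nz$, where $g$ is the biproximal element and $z\in\Lambda$ is in general position.

The compact group $E$ is semi-algebraic, and hence so is
\[
Z_\alpha=\{x\in\cF\mid f_x^\alpha(mv_x^\alpha)=0\text{ for some }[m]\in\Sigma_\alpha^+\}.
\]
The boundary of $Z_\alpha$ is not Zariski-dense. We conclude:
\begin{equation}\label{eq:avoid}
\text{if the interior of $Z_\alpha$ does not meet $\Lambda$, then $\Sigma_\alpha^+$ is avoidable.}
\end{equation}

Call $\alpha$ \emph{saturated} if $\Lambda$ contains an $\alpha$-panel. By minimality, $\Lambda$ is then a union of $\alpha$-panels. Any two flags are joined by a gallery, so $\Lambda=\cF$ if every simple root is saturated.

We will show that an infinite set $\Sigma_\alpha^+$ that is not avoidable forces $\alpha$ to be saturated. That irrational rotations enlarge the limit set was shown for $\SL_3(\R)$ by Dey and Hurtado \cite{DH}.

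\begin{lemma}\label{lem:blowup}
Suppose that $\alpha$ is not saturated, and let $R\subset\Lambda$ be semi-algebraic. Then for a dense set of $y\in\Lambda$, every flag of $R$ is $\alpha$-transverse to $y$.
\end{lemma}

\begin{proof}
Let $I=\{(y,z)\in\cF\times R\mid\delta(y,z)=w_0s_\alpha\}$. This relative position means that $z$ is $\beta$-transverse to $y$ exactly for $\beta\neq\alpha$. We apply Hardt's theorem \cite[Theorem 9.3.2]{BCR} to the projection $I\to\cF$. It gives finitely many open semi-algebraic sets, with dense union, over each of which the projection is topologically a product.

Let $y\in\Lambda$ lie in one of these sets, say $N$. Such $y$ are dense in $\Lambda$. Suppose that some $z\in R$ is not $\alpha$-transverse to $y$. Then $\delta(y,z)\leq w_0s_\alpha$ in the Bruhat order. So $y$ is a limit of flags $y'$ with $(y',z)\in I$, and the fibers of $I$ over $N$ are non-empty. Choose an $\R$-regular $\gamma\in\Gamma$ with $\gamma^-\in N$, and choose $z_*$ with $(\gamma^-,z_*)\in I$.

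Let $x\neq\gamma^+$ be a flag in the $\alpha$-panel of $\gamma^+$. Let $x'$ be opposite to $\gamma^+$ in an apartment containing $x$ and $\gamma^+$. Then $x$ is the only flag of this panel that is not opposite to $x'$. We have $\gamma^{-n}x'\to\gamma^-$. By the product structure, there are $z_n\to z_*$ with $(\gamma^{-n}x',z_n)\in I$ for large $n$.

For $\beta\neq\alpha$ the flag $z_*$ is $\beta$-transverse to $\gamma^-$. Hence the line of $\gamma^nz_n$ in $V_\beta$ tends to that of $\gamma^+$. So any accumulation point of $\gamma^nz_n$ lies in the $\alpha$-panel of $\gamma^+$. It is not $\alpha$-transverse to $x'$, so it equals $x$. Thus $x\in\Lambda$. As $x$ was arbitrary, $\alpha$ is saturated, a contradiction.
\end{proof}

We need two observations about $L$. First, let $\alpha\notin\Theta$, and let $C$ be the component of $\Pi\setminus\Theta$ containing $\alpha$. Let $\fl_C$ be the corresponding simple ideal of $\Lie L$. The complementary ideal preserves the highest weight line and commutes with $\fl_C$, so it acts on $W_\alpha$ by scalars. The ideal $\fl_C$ acts non-trivially. Hence $\Sigma_\alpha^+$ is finite exactly when the projection $\mathfrak t$ of $\Lie E$ to $\fl_C$ is zero. This condition depends only on $C$.

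Second, put $\cF_L=Lx_0$. For $g$ in a non-empty Zariski-open set we have $\sigma g\in U^-\ell(g)U$ with $\ell(g)\in L$. The morphism $\ell$ is dominant, and
\begin{equation}\label{eq:holonomy}
\varphi(gz)=\ell(g)z\qquad\text{for }z\in\cF_L.
\end{equation}

\begin{proposition}\label{prop:rotation}
If $\alpha$ is not saturated and $\Sigma_\alpha^+$ is infinite, then $\Sigma_\alpha^+$ is avoidable.
\end{proposition}

\begin{proof}
Note that $\alpha\notin\Theta$. We drop the superscript $\alpha$. On its domain, $\varphi$ is a limit of powers of $h$. So it maps points of $\Lambda$ into $\Lambda_L=\Lambda\cap\cF_L$, which is therefore non-empty. By \eqref{eq:holonomy}, $\ell(g)\Lambda_L\subset\Lambda_L$ for generic $g\in\Gamma$. Also $E\Lambda_L=\Lambda_L$, because $h$ acts on $\cF_L$ as $e$ does.

Consider the $L$-orbit $\{[v_z]\mid z\in\cF_L\}\subset\PP(W_\alpha)$. Let $\cO$ be the union of those open subsets of this orbit that lie in the image of some semi-algebraic subset of $\Lambda_L$. Then $E$ and the elements $\ell(g)$ map $\cO$ into itself.

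\smallskip\noindent\underline{Step 1:} $\cO$ is not empty.

The algebra $\fl_C$ is simple, $\mathfrak t\neq0$, and the elements $\ell(g)$ with $g\in\Gamma$ are Zariski-dense in $L$. So we can choose $g_1,\dots,g_n\in\Gamma$ successively, such that the spaces $\Ad(\ell(g_1)\cdots\ell(g_j))\mathfrak t$ span $\fl_C$. Fix $z\in\Lambda_L$. The map
\[
E^n\to\Lambda_L,\qquad(s_1,\dots,s_n)\mapsto\ell(g_1)s_1\cdots\ell(g_n)s_nz
\]
has semi-algebraic image. Its composite with $z'\mapsto[v_{z'}]$ is a submersion to the orbit at the identity.

\smallskip\noindent\underline{Step 2:} If $y\in\Lambda\cap ULx_\infty$, then $f_y$ has no zero in $\cO$.

Suppose $f_y(v)=0$, where a neighborhood of $[v]$ lies in the image of a semi-algebraic set $R\subset\Lambda_L$. The set $ULx_\infty$ is an open orbit of $UL$. So every $y'$ near $y$ has the form $u'ly$, with $u'\in U$ and $l\in L$ near $1$. Since $U$ acts trivially on $W_\alpha$, we get $f_{y'}(lv)=0$. Thus for every $y'$ near $y$, some flag of $R$ is not $\alpha$-transverse to $y'$. This contradicts Lemma \ref{lem:blowup}.

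\smallskip\noindent\underline{Step 3:} Conclusion.

Choose $z\in\Lambda_L$ with $[v_z]\in\cO$. For generic $g\in\Gamma$, the flag $x=gz$ lies in $\Lambda\cap ULx_\infty$. By \eqref{eq:sigma} and \eqref{eq:holonomy}, the points $[mv_x]$ with $[m]\in\Sigma_\alpha^+$ are the points $s\ell(g)[v_z]$ with $s\in E$. They lie in $\cO$, so $x\notin Z_\alpha$ by Step 2. By \eqref{eq:dense}, such flags $x$ are dense in $\Lambda$. Now apply \eqref{eq:avoid}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:infinite}}
Make the reduction of Remark \ref{rem:fg}, keeping in $\Gamma$ the elements needed for (iii). Hypothesis (vi) passes to subgroups. By Theorem \ref{thm:criterion} and the proof of Theorem \ref{thm:finite}, it suffices to show that $\langle h\rangle$ is tame. In cases (i)--(iii) we choose a valued field $k$, and enlarge it so that the semisimple part $h_s$ lies in a split maximal torus. We then pass to a simple factor of $\bQ_k$ in which the relevant element is unbounded.

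\smallskip\noindent\underline{Case (ii).}
Embed $F$ in $\C$. Here $X=0$, and $X_1\neq0$ is conjugate to $-X_1$. So $\Theta=\iota\Theta$, and Lemma \ref{lem:arch} applies.

\smallskip\noindent\underline{Case (i).}
By (ii), we may assume that $h_s$ has infinite order. By \cite[Lemma 4.1]{Tits}, it has an eigenvalue of absolute value different from $1$ in some local field $k$. In the types under consideration $\iota$ is trivial. Apply Proposition \ref{prop:nonarch}(a) or Lemma \ref{lem:arch}.

\smallskip\noindent\underline{Case (iii).}
Again we may assume that $h_s$ has infinite order. Let $\tau$ be the transcendental eigenvalue. Complete it to a transcendence basis of $F(\tau)$, so that $F(\tau)$ is finite over a rational function field $F_0(\tau)$. Then $F(\tau)$ embeds in a finite extension $k$ of $F_0((\tau^{-1}))$. Every such extension has the form $k_0((t))$. Since $|\tau|>1$, the group $\Gamma$ is unbounded. Apply Proposition \ref{prop:nonarch}(b).

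\smallskip\noindent\underline{Case (iv).}
From now on $k=\R$. Either $\Theta\cap\iota\Theta\neq\emptyset$ or $E$ is finite, so Lemma \ref{lem:arch} applies.

\smallskip\noindent\underline{Case (v).}
We may assume that $\Theta\cap\iota\Theta=\emptyset$. Exactly four real simple Lie algebras outside \eqref{eq:list} have $\iota\neq1$; they are listed below. Their restricted root systems have type $\mathrm A_2$ or $\mathrm A_3$. So $\Theta=\{\iota\beta\}$ for an end node $\beta$, and $C=\Pi\setminus\Theta$ is connected. Let $d$ be the common multiplicity of the roots, and let $d'$ be the rank of a maximal compact subalgebra of $\fl_C$.
\[
\begin{array}{c|cccc}
\Lie Q&\fsl_3(\C)&\fsl_3(\HH)&\fsl_4(\HH)&\mathfrak e_{6(-26)}\\\hline
\fl_C&\fsl_2(\C)&\fsl_2(\HH)&\fsl_3(\HH)&\mathfrak{so}(9,1)\\
(d,d')&(2,1)&(4,2)&(4,3)&(8,4)
\end{array}
\]
The line of $f_x^\beta$ is constant on each fiber $g\cF_L$ of $\cF\to Q/LU$. For generic $g$, the map $\varphi$ identifies this fiber with $\cF_L$, by \eqref{eq:holonomy}. Also $gx_0\in ULx_\infty$. So the zero set $R\subset\cF_L$ of $z\mapsto f^\beta_{gx_0}(v_z^\beta)$ is a union of non-open Schubert cells, and has codimension at least $d$.

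The map $\varphi$ sends $Z_\beta\cap g\cF_L$ onto $ER$, which has codimension at least $d-d'>0$. Hence $Z_\beta$ has empty interior. Apply \eqref{eq:avoid} and Lemma \ref{lem:arch}(b).

\smallskip\noindent\underline{Case (vi).}
Since $\Lambda\neq\cF$, some root $\alpha$ is not saturated.

Suppose first that $\Sigma_\alpha^+$ has no null element. The sets $J(p_\Theta\circ s\sigma)$ are $\iota$-stable, so $\Sigma_{\iota\alpha}^+$ and $\Sigma_\alpha^-$ have no null element either. Each of $\Sigma_\alpha^\pm$ is then avoidable. This is clear if it is finite, and otherwise it follows from Proposition \ref{prop:rotation} applied to $h^{\pm1}$. Lemma \ref{lem:arch}(a) concludes.

Suppose next that $\Sigma_\alpha^+$ has a null element. It is then not avoidable, so it is finite by Proposition \ref{prop:rotation}. By Lemma \ref{lem:position}, $\alpha$ lies in a connected $\iota$-stable subset of $\Pi\setminus\Theta$. So the component $C$ of $\Pi\setminus\Theta$ containing $\alpha$ meets $\iota C$.

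If $C=\iota C$, every node outside $C$ and adjacent to it lies in $\Theta\cap\iota\Theta$, and such a node exists. If $C\neq\iota C$, then $C$ contains a node $\beta\notin\iota C$ adjacent to $\iota C$. This node lies in $\iota\Theta$, and $\Sigma_\beta^+$ is finite because $\beta$ and $\alpha$ lie in the same component. In both cases Lemma \ref{lem:arch}(b) applies. \qed

\section{Free products in Lie groups and group rings}\label{sec:applications}

\subsection{The question of Bekka, Cowling and de la Harpe}

\begin{corollary}\label{cor:BCH}
Let $G$ be a connected semisimple real Lie group with trivial center and no compact factors, and let $\Gamma\leq G$ be Zariski-dense. Suppose that each simple factor of $G$, with the projection of $\Gamma$ to it, satisfies one of the conditions \textup{(1)--(5)} of the introduction. Then $\Gamma$ has property \Pnai{} if and only if each of its finite cyclic subgroups embeds in a simple factor. In that case the simultaneous partners of any finite subset are dense in $\Gamma$.
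\end{corollary}

\begin{proof}
Necessity is \cite[Remark 3.24]{JTT}. For sufficiency, torsion elements fall under Theorem \ref{thm:finite}. Any other element has an image $h$ of infinite order in some simple factor, and we check the hypotheses of Theorem \ref{thm:infinite} there.

Conditions (1) and (2) are cases (i) and (iii). A Zariski-dense subgroup of a connected simple Lie group is discrete or dense, because the Lie algebra of its closure is an ideal. So under (3) or (4) the projection of $\Gamma$ is discrete, and $\langle h\rangle$ is unbounded. Case (vi) or (v) then applies.

For (5), lift $h$ to $\SL_4(\Z)$. If all its eigenvalues have modulus $1$, then (ii) applies by Kronecker's theorem. Otherwise we claim that $h$ is balanced. If it is not, then up to inversion $h$ has three eigenvalues of modulus $r<1$. One of these is a real number $\nu=\pm r$, and the fourth eigenvalue is $\lambda=\pm\nu^{-3}$.

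Every non-constant monic integral factor of the characteristic polynomial has constant term $\pm1$, so it has $\lambda$ as a root. The polynomial is therefore irreducible. A Galois automorphism sending $\nu$ to $\lambda$ sends $\lambda$ to $\pm\lambda^{-3}$. This number has modulus $r^9$, so it is not an eigenvalue, a contradiction.
\end{proof}

\begin{remark}\label{rem:open}
What remains open includes $\Gamma=\SL_3(\Z)$ with an element $h$ of infinite order having a non-real eigenvalue. Here $\langle h\rangle$ is Zariski-dense in a maximal $\Q$-torus whose roots are permuted transitively by the Galois group. So if $h$ had a partner $\gamma$, the free group $\langle h,\gamma\rangle$ would be Zariski-dense. Dey and Hurtado proved that every Zariski-dense subgroup of $\SL_3(\Z)$ containing such an $h$ acts minimally on $\cF$ \cite{DH}. A positive answer to Question \ref{que} for $\SL_3(\Z)$ would therefore give a finitely generated discrete subgroup of $\SL_3(\R)$ with full limit set that is not a lattice. This would answer \cite[Question 1.1]{DH} negatively for $\SL_3(\R)$.
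\end{remark}

\subsection{Partners for bicyclic units}
Let $G$ be a finite group, and let $R$ be the ring of integers of a number field $F$. For $g\in G$, let $\tilde g$ be the sum of the elements of $\langle g\rangle$. The \emph{bicyclic units} are the unipotent elements $1+\tilde gx(1-g)$ and $1+(1-g)x\tilde g$, with $g\in G$ and $x\in RG$. They generate the group $\operatorname{Bic}_R(G)$.

\begin{corollary}\label{cor:bic}
Let $\beta_1,\dots,\beta_r$ be non-trivial bicyclic units. The elements $\gamma\in\operatorname{Bic}_R(G)$ such that each $\langle\gamma,\beta_j\rangle$ is free on $\gamma$ and $\beta_j$ are dense in $\operatorname{Bic}_R(G)$.
\end{corollary}

\begin{proof}
Let $\bG$ be the Zariski closure of $\operatorname{Bic}_R(G)$ in the reductive $F$-group of units of $FG$. For $g\in G$, consider the idempotent $e=\tilde g/|\langle g\rangle|$. The two families of bicyclic units attached to $g$ are Zariski-dense in $1+eFG(1-e)$ and in $1+(1-e)FGe$. These are the unipotent radicals of two opposite parabolic subgroups, so they generate a connected normal subgroup.

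Hence $\bG$ is connected and normal, and therefore reductive. Each $\beta_j$ has a non-trivial unipotent image in some simple quotient of $\bG$, and $\langle\beta_j\rangle$ meets the center trivially. Theorem \ref{thm:infinite}(ii) concludes the proof.
\end{proof}

\end{document}
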